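\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ri}{\mathbf{R}}
\newcommand{\Zi}{\mathbf{Z}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\Large\bf The boundary Hardy inequality on uniform domains}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}\quad
Let $\Omega\subset\Ri^d$ be a uniform domain whose boundary $\Gamma$ is locally uniformly Ahlfors regular, of dimension $d_H$, and let $\dG$ be the distance to $\Gamma$. Robinson proved that
\[
\|\dG^{\,\delta/2-1}\psi\|_2\leq a\,\|\dG^{\,\delta/2}\,\nabla\psi\|_2
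\]
for $\psi$ supported in a thin boundary layer, provided that $\alpha=\delta-2+d-d_H$ is not zero. We give a short proof from the definitions which treats both signs of $\alpha$ at once. First we obtain an $L_1$-inequality on the non-tangential region at one boundary point. Secondly we integrate over that point. Finally we recover the lower bound $a\geq2/|\alpha|$, which has the same order as our upper bound when $\alpha\to0$.
\end{quote}

\section{Introduction}\label{S1}

Let $\Omega$ be a domain in $\Ri^d$ with non-empty boundary $\Gamma$. Write $\dG$ for the distance to $\Gamma$ and $\Gamma_r=\{x\in\Omega:\dG(x)<r\}$. This note concerns the boundary Hardy inequality
\begin{equation}\label{H}
\|\dG^{\,\delta/2-1}\psi\|_2\leq a\,\|\dG^{\,\delta/2}\,\nabla\psi\|_2
\qquad\mbox{for all }\psi\in C_c^1(\Gamma_r).
\end{equation}
The least admissible $a$ is denoted by $a_\delta(\Gamma_r)$, and its infimum over $r>0$ by $a_\delta(\Gamma)$. The main general theorem of Robinson's paper \cite{Rob}, Theorem~3.1, states that (\ref{H}) holds for all small $r$ if $\Omega$ is uniform, $\Gamma$ is locally uniformly Ahlfors regular, $\delta\geq0$ and
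\[
\alpha=\delta-2+d-d_H\neq0 .
\]
Here $d_H$ is the Hausdorff dimension of $\Gamma$. Corollary~3.5 of the same paper adds the bound $a_\delta(\Gamma)\geq2/|\alpha|$. Our aim is an elementary proof of these statements.

The proof in \cite{Rob} joins two separate theories. For $\alpha<0$ it estimates the Hausdorff content of the boundary and adapts the pointwise Hardy inequality of Koskela and Lehrb\"ack \cite{KL}, which extends that of Haj{\l}asz \cite{Haj} (see also \cite{LR}). It then applies the maximal theorem and a partition of unity. For $\alpha>0$ it identifies the Aikawa dimension of the boundary and invokes Lehrb\"ack's theorem for unbounded John domains \cite{Leh1}, which has to be modified for bounded domains \cite{Rob2}. Lehrb\"ack's criteria in terms of Assouad dimensions \cite{Leh2} do not require uniformity, but they are confined to $\delta<1$ and again have separate proofs for thick and thin complements.

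The argument below uses none of these results. It needs no maximal theorem, Poincar\'e inequality, Whitney decomposition or localization. The point is that the two hypotheses can be used one after the other. Uniformity alone gives a Hardy inequality at each boundary point. In $L_1$ this comes down to the identity
\begin{equation}\label{shift}
(1-2^{-\alpha})\sum_{t\in2^{\Zi}}t^\alpha\,m(t)=\sum_{t\in2^{\Zi}}t^\alpha\,\big(m(t)-m(2t)\big)
\end{equation}
for finitely supported sequences $m$, in which the sign of $\alpha$ plays no role. Regularity is then used only to evaluate an integral over the boundary point.

The individual devices have precedents. Reduction to one dimension goes back to Ne\v{c}as \cite{Nec} for Lipschitz domains. Comparison of different scales followed by absorption is the method of Dyda \cite{Dyd} for fractional Hardy inequalities (see also \cite{DV}). The thickening of a curve into a family of curves is standard (compare \cite{Sem}), as is the passage from $L_1$ to $L_p$ (see, for example, \cite{Psa}). Integration over the vertices of cones is basic to the theory of tent spaces \cite{CMS}. Closest in technique is the work of Barton, Mayboroda and Pacati \cite{BMP}, who derive a boundary Poincar\'e inequality from local averages along chains in non-tangential cones. What is offered here is the combination of these devices into a single short proof.

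In Section~\ref{S2} we prove the inequality at one boundary point and in Section~\ref{S3} we deduce Robinson's theorem. Section~\ref{S4} gives the lower bound. It ends with an example showing that this bound need not be attained on convex domains if $\delta>1$.

\section{Non-tangential Hardy inequality}\label{S2}

In this section no regularity of the boundary is assumed. The domain $\Omega$ is uniform, in the sense of Martio and Sarvas \cite{MS}, if there is a $\sigma\geq1$ such that any $x,y\in\Omega$ are the ends of a curve $\gamma\colon[0,l]\to\Omega$, parametrized by arc length, with
\begin{equation}\label{U}
l\leq\sigma\,|x-y|\qquad\mbox{and}\qquad
\dG(\gamma(\tau))\geq\sigma^{-1}\big(\tau\wedge(l-\tau)\big)\quad\mbox{for all }\tau\in[0,l].
\end{equation}
Set $D=\diam\Omega\in(0,\infty]$ and $\lambda=96\sigma^3$. The non-tangential region of aperture $\kappa$ at $z\in\Gamma$ is
\[
N_\kappa(z)=\{x\in\Omega:|x-z|\leq\kappa\,\dG(x)\}.
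\]
Note that $\dG(x)\leq|x-z|$ for all $x\in\Omega$. The letter $c$ denotes positive constants which depend only on $d$, $\sigma$ and an upper bound for $|\alpha|$.

\begin{prop}\label{P}
Let $\Omega$ be a uniform domain, $0<r<D/(32\sigma)$ and $\alpha\in\Ri$. Then
\begin{equation}\label{cone}
|1-2^{-\alpha}|\int_{N_2(z)}\dG^{\,\alpha-d}\,f\leq c\int_{N_\lambda(z)}\dG^{\,\alpha+1-d}\,|\nabla f|
\end{equation}
for all $z\in\Gamma$ and all non-negative $f\in C_c^1(\Gamma_r)$.
\end{prop}

\begin{proof}
Let $B$ be the open unit ball. For $x\in\Omega$ the mean of a function $g$ over the ball $B_x=B(x\,;\dG(x)/2)$ is
\[
\overline g(x)=|B|^{-1}\int_B g\big(x+\tfrac12\dG(x)\,u\big)\,du .
\]
For $t>0$ define
\begin{align*}
W_t&=\{x\in\Omega:|x-z|\leq t,\ \dG(x)\geq t/(4\sigma)\},\\
V_t&=\{x\in\Omega:|x-z|\leq6\sigma t,\ \dG(x)\geq t/(16\sigma^2)\},
\end{align*}
and let $m(t)$ be the supremum of $\overline f$ over $W_t$, with $m(t)=0$ if $W_t$ is empty. If $x\in W_t$ then $B_x\subset B(z\,;3t/2)$ and $\dG>t/(8\sigma)$ on $B_x$. Since $f\in C_c^1(\Gamma_r)$, it follows that $m(t)=0$ for all small $t$ and for all $t\geq8\sigma r$.

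\smallskip
First we prove that
\begin{equation}\label{step}
|m(t)-m(2t)|\leq c\,t^{1-d}\int_{V_t}|\nabla f|
\end{equation}
for all $t>0$. We may assume $t<8\sigma r$, so that $4t<D$. Then $W_t$ is non-empty. Indeed, one can choose $x,y\in\Omega$ with $|x-z|<t/2$ and $|x-y|\geq t$, and the curve (\ref{U}) from $x$ to $y$ has $\gamma(t/2)\in W_t$. The same reasoning applies to $W_{2t}$.

Now take any $x\in W_t$ and $y\in W_{2t}$ and join them by a curve (\ref{U}). Its length satisfies $l\leq3\sigma t$. For each point $p=\gamma(\tau)$ one has $|p-z|\leq4\sigma t$ and
\[
t/(4\sigma)\leq\dG(x)\wedge\dG(y)\leq\dG(p)+\big(\tau\wedge(l-\tau)\big)\leq2\sigma\,\dG(p).
\]
Hence $B_p$ has radius at least $t/(16\sigma^2)$ and is contained in $V_t$. For each $u\in B$ the path $\tau\mapsto\gamma(\tau)+\frac12\dG(\gamma(\tau))\,u$ has Lipschitz constant at most $3/2$. Integrating the derivative of $f$ along this path and averaging over $u$ gives
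\[
|\overline f(x)-\overline f(y)|\leq\frac32\int_0^l\overline{|\nabla f|}(\gamma(\tau))\,d\tau
\leq c\,t^{1-d}\int_{V_t}|\nabla f| .
\]
As $x$ and $y$ are arbitrary, (\ref{step}) follows.

\smallskip
Secondly we sum over $t\in2^{\Zi}$. Each $V_t$ lies in $N_\lambda(z)$, and $x\in V_t$ forces $\dG(x)/(6\sigma)\leq t\leq16\sigma^2\dG(x)$. In particular no point lies in more than $c$ of these sets. Therefore (\ref{shift}) and (\ref{step}) give
\begin{equation}\label{sum}
|1-2^{-\alpha}|\sum_{t\in2^{\Zi}}t^\alpha\,m(t)
\leq c\sum_{t\in2^{\Zi}}t^{\alpha+1-d}\int_{V_t}|\nabla f|
\leq c\int_{N_\lambda(z)}\dG^{\,\alpha+1-d}\,|\nabla f| .
\end{equation}

\smallskip
Finally, a maximal $t/(8\sigma)$-separated subset of $W_t$ has at most $(16\sigma+1)^d$ points $x$, and the corresponding balls $B_x$ cover $W_t$. Thus $\int_{W_t}f\leq c\,t^d\,m(t)$. Moreover, each $x\in N_2(z)$ lies in $W_t$ for the $t\in2^{\Zi}$ with $t/2<|x-z|\leq t$. Since $\dG$ is comparable to $t$ on $W_t$,
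\[
\int_{N_2(z)}\dG^{\,\alpha-d}\,f\leq c\sum_{t\in2^{\Zi}}t^{\alpha-d}\int_{W_t}f\leq c\sum_{t\in2^{\Zi}}t^\alpha\,m(t).
\]
Together with (\ref{sum}) this proves (\ref{cone}).
\end{proof}

\section{Boundary Hardy inequality}\label{S3}

We now bring in the regularity of the boundary. In \cite{Rob} the set $\Gamma$ is called locally uniformly Ahlfors regular if it carries a Borel measure $\mu$ for which there are $C>1$, $R>0$ and $s\in(0,d\,]$ with
\[
C^{-1}t^s\leq\mu\big(\Gamma\cap\overline B(z\,;R)\cap\overline B(x\,;t)\big)\leq C\,t^s
\]
whenever $z\in\Gamma$, $x\in\Gamma\cap\overline B(z\,;R)$ and $0<t\leq2R$. Then $s=d_H$ (see \cite{Hei}, Section~8.7). We only need the case $x=z$ and $t\leq R$, that is,
\begin{equation}\label{A}
C^{-1}t^s\leq\mu\big(\Gamma\cap\overline B(z\,;t)\big)\leq C\,t^s\qquad\mbox{for all }z\in\Gamma\mbox{ and }t\in(0,R\,].
\end{equation}

\begin{thm}\label{T}
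Let $\Omega$ be a uniform domain, bounded or unbounded, whose boundary satisfies $(\ref{A})$. Set $r_0=\min\{D/(32\sigma),\,R/(\lambda+1)\}$. If $\delta\in\Ri$ and $\alpha=\delta-2+d-s\neq0$, then the boundary Hardy inequality $(\ref{H})$ holds for all $r\in(0,r_0)$, with
\[
a_\delta(\Gamma_r)\leq c\,C^2(\lambda+1)^s\,|1-2^{-\alpha}|^{-1}.
\]
\end{thm}

\begin{proof}
Let $x\in\Gamma_r$, let $z_x\in\Gamma$ be a nearest point to $x$, and let $\kappa\in[2,\lambda]$. The set $\{z\in\Gamma:x\in N_\kappa(z)\}$ contains $\Gamma\cap\overline B(z_x\,;\dG(x))$ and is contained in $\overline B(z_x\,;(\lambda+1)\dG(x))$. Hence (\ref{A}) and Tonelli's theorem give
\begin{equation}\label{Fub}
C^{-1}\int_\Omega\dG^{\,s}\,g\;\leq\;\int_\Gamma d\mu(z)\int_{N_\kappa(z)}g\;\leq\;C(\lambda+1)^s\int_\Omega\dG^{\,s}\,g
\end{equation}
for all Borel functions $g\geq0$ which vanish outside $\Gamma_r$.

Now apply Proposition~\ref{P} to $f=|\psi|^2$ with $\psi\in C_c^1(\Gamma_r)$, integrate with respect to $\mu$, and use (\ref{Fub}) on both sides. Since $\alpha-d+s=\delta-2$, one obtains
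\[
\int_\Omega\dG^{\,\delta-2}\,|\psi|^2\leq K\int_\Omega\dG^{\,\delta-1}\,\big|\nabla|\psi|^2\big|
\leq2K\,\|\dG^{\,\delta/2-1}\psi\|_2\,\|\dG^{\,\delta/2}\,\nabla\psi\|_2
\]
with $K=c\,C^2(\lambda+1)^s|1-2^{-\alpha}|^{-1}$. This is (\ref{H}) with $a=2K$.
\end{proof}

Theorem~\ref{T} contains Theorem~3.1 of \cite{Rob}, and the restriction $\delta\geq0$ is not needed.

\begin{rem}
If $p\in(1,\infty)$, the choice $f=|\psi|^p$ and H\"older's inequality give $\|\dG^{\,\delta/p-1}\psi\|_p\leq pK\,\|\dG^{\,\delta/p}\,\nabla\psi\|_p$ on $C_c^1(\Gamma_r)$, now with $\alpha=\delta-p+d-s\neq0$. If $\Omega$ is unbounded and (\ref{A}) holds for all $t>0$, then $r$ is unrestricted and the inequalities hold on all of $C_c^1(\Omega)$.
\end{rem}

\section{Hardy constants}\label{S4}

In this section we bound the constant from below. As in \cite{Rob} and \cite{Rob2}, we test the inequality on functions close to $\dG^{\,-\alpha/2}$. A small change of exponent, a familiar device (see, for example, \cite{BFT}), replaces the logarithmic cut-offs used there.

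\begin{prop}\label{L}
Let $\Omega$ be any domain, $z_0\in\Gamma$ and $r\in(0,1]$. Assume that
\begin{equation}\label{I}
\int_{\Omega\cap B(z_0;r)}\dG^{\,\theta+s-d}<\infty\quad\mbox{for all }\theta>0,
\qquad\qquad
\int_{\Omega\cap B(z_0;r/2)}\dG^{\,s-d}=\infty .
\end{equation}
If $(\ref{H})$ holds, then $a\,|\alpha|\geq2$, where $\alpha=\delta-2+d-s$.
\end{prop}

\begin{proof}
By mollification, (\ref{H}) extends to Lipschitz functions with compact support in $\Gamma_r$. Fix a non-negative $\chi\in C_c^1(B(z_0\,;r))$ with $\chi=1$ on $B(z_0\,;r/2)$. For $\theta,\varepsilon>0$ take $\psi=\chi\,\dG^{\,-\alpha/2}(\dG^{\,\theta/2}-\varepsilon)_+$. Then
\[
\dG^{\,\delta/2}\,|\nabla\psi|\leq\tfrac12(|\alpha|+\theta)\,\chi\,\dG^{\,(\theta+s-d)/2}+|\nabla\chi|\,\dG^{\,(2+s-d)/2}
\]
almost everywhere in $\Omega$. Put $I_\theta=\|\chi\,\dG^{\,(\theta+s-d)/2}\|_2$ and $J=\|\dG^{\,(2+s-d)/2}\,\nabla\chi\|_2$. Both are finite by (\ref{I}). Letting $\varepsilon\to0$ in (\ref{H}) gives
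\[
I_\theta\leq\tfrac12\,a\,(|\alpha|+\theta)\,I_\theta+a\,J .
\]
But $I_\theta\to\infty$ as $\theta\to0$, by (\ref{I}) and monotone convergence. Divide by $I_\theta$ and take this limit.
\end{proof}

\begin{cor}\label{C}
Let $\Omega$ be a uniform domain whose boundary satisfies $(\ref{A})$. If $\alpha\neq0$ then $a_\delta(\Gamma)\geq2/|\alpha|$. If $\alpha=0$ then $(\ref{H})$ fails for every $r>0$.
\end{cor}

\begin{proof}
It suffices to verify (\ref{I}) for $z_0\in\Gamma$ and $r<r_0\wedge1$.

First use the left inequality of (\ref{Fub}) with $\kappa=2$ and $g=\dG^{\,\theta-d}\,\mathbf{1}_{B(z_0;r)}$. Only points $z\in B(z_0\,;3r)$ contribute. For these the inner integral is at most a constant multiple of $\int_{B(0;2r)}|y|^{\theta-d}\,dy<\infty$, because $\dG(x)$ is comparable to $|x-z|$ on $N_2(z)$. This gives the first condition.

Secondly use the right inequality with $\kappa=\lambda$ and $g=\dG^{\,-d}\,\mathbf{1}_{B(z_0;r/2)}$. Let $z\in\Gamma\cap\overline B(z_0\,;r/4)$. For each small $t$ the proof of Proposition~\ref{P} supplies an $x\in W_t$, and $B_x\subset N_\lambda(z)\cap B(z\,;3t/2)$. The integral of $\dG^{\,-d}$ over $B_x$ is at least $3^{-d}|B|$, and these balls shrink to $z$. So the inner integral is infinite for a set of $z$ of positive $\mu$-measure. This gives the second condition.
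\end{proof}

Theorem~\ref{T} and Corollary~\ref{C} show that $a_\delta(\Gamma)$ is comparable to $1/|\alpha|$ for $0<|\alpha|\leq1$.

The lower bound is attained if $s=d-1$, $\delta\neq1$ and $(\delta-1)\Delta\dG\geq-M$ on some boundary layer, in the sense of distributions, with $M\geq0$. This is the argument of \cite{Rob}, Sections~4 and~6. For real $\psi\in C_c^1(\Gamma_r)$ and small $r$ one has
\[
(\delta-1)\int_\Omega\dG^{\,\delta-2}\psi^2=-\langle\Delta\dG,\dG^{\,\delta-1}\psi^2\rangle-2\int_\Omega\dG^{\,\delta-1}\psi\,\nabla\dG\cdot\nabla\psi .
\]
Multiplying by $\delta-1$ gives $a_\delta(\Gamma_r)\leq2|\delta-1|/((\delta-1)^2-Mr)$, and so $a_\delta(\Gamma)\leq2/|\delta-1|$. The condition on $\Delta\dG$ holds for $C^{1,1}$-domains, for convex domains if $\delta<1$, and for complements of convex bodies if $\delta>1$.

For convex domains and $\delta>1$ the value $2/(\delta-1)$ is asserted in Theorem~5.1 of the March 2021 version of \cite{Rob}. The following example shows that it is not correct in general. It also shows that the upper bound in Theorem~\ref{T} has to depend on the shape of the domain.

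\begin{exam}
Let $\delta>1$ and let $\Omega\subset\Ri^2$ be the sector $|\arg x|<\omega$, with $0<\omega<\pi/2$. Then
\[
\dG(x)=|x|\sin(\omega-|\arg x|)\leq|x|\sin\omega .
\]
Fix a non-zero real $\varphi\in C_c^1(0,1)$ and set $\psi(x)=\varphi(|x|/r)$. Since $\delta>1$, the function $\dG^{\,\delta-2}\psi^2$ is integrable. Hence (\ref{H}), applied to $\psi\,(1-\varepsilon/\dG)_+$, passes to $\psi$ as $\varepsilon\to0$ by dominated convergence. Now estimate $\dG^{\,\delta}\leq\dG^{\,\delta-2}|x|^2\sin^2\omega$ on the right and use polar coordinates. The angular integrals cancel, leaving
\[
\int_0^1t^{\delta-1}\varphi(t)^2\,dt\leq a^2\sin^2\omega\int_0^1t^{\delta+1}\varphi'(t)^2\,dt .
\]
Therefore $a_\delta(\Gamma)\geq b/\sin\omega$ with $b>0$ independent of $\omega$. This exceeds $2/(\delta-1)$ if $\omega$ is small. In the proof given in \cite{Rob} for polytopes, the two surface terms at an interface are taken to cancel, whereas they have the same sign.
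\end{exam}

\begin{thebibliography}{Rob2}

\bibitem[BFT]{BFT} G.~Barbatis, S.~Filippas and A.~Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants. {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 356} (2004), 2169--2196.

\bibitem[BMP]{BMP} A.~Barton, S.~Mayboroda and A.~Pacati, The Poisson problem in domains with Ahlfors regular boundary. arXiv:2603.22067.

\bibitem[CMS]{CMS} R.~R.~Coifman, Y.~Meyer and E.~M.~Stein, Some new function spaces and their applications to harmonic analysis. {\it J.\ Funct.\ Anal.} {\bf 62} (1985), 304--335.

\bibitem[Dyd]{Dyd} B.~Dyda, A fractional order Hardy inequality. {\it Illinois J.\ Math.} {\bf 48} (2004), 575--588.

\bibitem[DV]{DV} B.~Dyda and A.~V.~V\"ah\"akangas, A framework for fractional Hardy inequalities. arXiv:1305.5181.

\bibitem[Haj]{Haj} P.~Haj{\l}asz, Pointwise Hardy inequalities. {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 127} (1999), 417--423.

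\bibitem[Hei]{Hei} J.~Heinonen, {\it Lectures on analysis on metric spaces}. Springer, New York, 2001.

\bibitem[KL]{KL} P.~Koskela and J.~Lehrb\"ack, Weighted pointwise Hardy inequalities. {\it J.\ London Math.\ Soc.} {\bf 79} (2009), 757--779.

\bibitem[Leh1]{Leh1} J.~Lehrb\"ack, Weighted Hardy inequalities and the size of the boundary. {\it Manuscripta Math.} {\bf 127} (2008), 249--273.

\bibitem[Leh2]{Leh2} J.~Lehrb\"ack, Hardy inequalities and Assouad dimensions. arXiv:1402.6134.

\bibitem[LR]{LR} J.~Lehrb\"ack and D.~W.~Robinson, Uniqueness of diffusion on domains with rough boundaries. arXiv:1504.00127.

\bibitem[MS]{MS} O.~Martio and J.~Sarvas, Injectivity theorems in plane and space. {\it Ann.\ Acad.\ Sci.\ Fenn.\ Ser.~A~I Math.} {\bf 4} (1979), 383--401.

\bibitem[Ne\v{c}]{Nec} J.~Ne\v{c}as, Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle. {\it Ann.\ Scuola Norm.\ Sup.\ Pisa} {\bf 16} (1962), 305--326.

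\bibitem[Psa]{Psa} G.~Psaradakis, $L^1$ Hardy inequalities with weights. arXiv:1302.4431.

\bibitem[Rob]{Rob} D.~W.~Robinson, The weighted Hardy constant. arXiv:2103.07848, March 2021.

\bibitem[Rob2]{Rob2} D.~W.~Robinson, The weighted Hardy inequality and self-adjointness of symmetric diffusion operators. arXiv:2006.13403.

\bibitem[Sem]{Sem} S.~Semmes, Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities. {\it Selecta Math.} {\bf 2} (1996), 155--295.

\end{thebibliography}

\end{document}
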